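\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the size of $(n,k)$-arcs and $k$-dominating independent sets in Desarguesian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point set of $\PG(2,q)$ with at most $k$ points on each line has at most $(k-1)q+k$ points. A $k$-dominating independent set of the incidence graph that contains a point contains at least $(k-1)q+k$ points. Only maximal arcs attain these bounds. We prove that, for every fixed $k\geq5$ coprime to $q$, both bounds can be improved by a term linear in $q$. In particular, an $(n,k)$-arc satisfies $n\le(k-1-\varepsilon_k)q+k$, where $\varepsilon_k>0$ depends only on $k$. In planes of large prime order one can take $\varepsilon_k=2/9-1/k$. The proofs start from an algebraic curve of the dual plane that contains all lines missing the point set.
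\end{abstract}

\section{Introduction and background}

An independent set $D$ of a graph is a \textit{$k$-dominating independent set}, or \textit{$k$-DIS}, if each vertex outside $D$ has at least $k$ neighbors in $D$. The notion goes back to W\l och \cite{wloch}. The largest number of $k$-DISes in a graph of given order was studied by Nagy \cite{nagy} and by Gerbner, Keszegh, Methuku, Patk\'os and Vizer \cite{gerbner}.

Let $q$ be a power of a prime $p$. The points of a $k$-DIS in the point-line incidence graph of $\PG(2,q)$ form a set that meets each line in $0$ or at least $k$ points. Nagy \cite{nagy} obtained such $k$-DISes from \textit{maximal arcs of degree $k$}, the nonempty sets that meet each line in $0$ or exactly $k$ points. Maximal arcs are also the extremal objects of the classical packing problem. That problem asks for the largest \textit{$(n,k)$-arc}, by which we mean a set of $n$ points with at most $k$ on a line. We treat the two questions together.

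\begin{nota}
Let $m_k(2,q)$ be the largest size of an $(n,k)$-arc in $\PG(2,q)$. Let $s_k(2,q)$ be the smallest size of a nonempty point set meeting each line in $0$ or at least $k$ points. For a nonempty point set $\cS$, put
$$t_k(\cS):=\max_{P\in\cS}\ \sum_{\ell\ni P}\bigl|\,|\ell\cap\cS|-k\,\bigr|.$$
\end{nota}

Counting along the lines through one point gives

\begin{obs}\label{count}
For every $P\in\cS$ we have $|\cS|=(k-1)q+k+\sum_{\ell\ni P}(|\ell\cap\cS|-k)$. Hence
$$m_k(2,q)\le(k-1)q+k\le s_k(2,q),$$
and for both kinds of sets $t_k(\cS)$ is the distance between $|\cS|$ and $(k-1)q+k$.
\end{obs}

If $k\le q$, then a maximal arc of degree $k$ can exist only when $k\mid q$. The natural question is how close one can get to $(k-1)q+k$ otherwise. For $k=2$ and $q$ odd, a conic misses it by just one point. We show that for $k\geq5$ coprime to $q$ the gap grows linearly with $q$.

\begin{theorem}\label{main1}
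Let $5\le k\le q$ and $\gcd(k,q)=1$, and put $c=10^{-9}$. Every nonempty point set $\cS$ of $\PG(2,q)$ satisfies $t_k(\cS)\geq cq/k^4$. Consequently
$$m_k(2,q)\le\Bigl(k-1-\frac{c}{k^4}\Bigr)q+k\qquad\text{and}\qquad s_k(2,q)\geq\Bigl(k-1+\frac{c}{k^4}\Bigr)q+k.$$
\end{theorem}

In planes of prime order the gain for arcs does not decay with $k$.

\begin{theorem}\label{main2}
If $p>5000$ is a prime and $5\le k\le 2p/3$, then
$$m_k(2,p)<(k-1)p+k-\Bigl(\frac29-\frac1k\Bigr)p.$$
\end{theorem}

\begin{corollary}\label{cor}
Let $k$, $q$ and $c$ be as in Theorem \ref{main1}.
\begin{itemize}
\item[(i)] A $k$-DIS of the incidence graph of $\PG(2,q)$ contains either no point or at least $(k-1+c/k^4)q+k$ points.
\item[(ii)] If $(k-1-c/k^4)q<w\le(k-1)q$, then no linear code over $\F_q$ of dimension $3$ and minimum distance $w$ meets the Griesmer bound.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is the bound on $s_k(2,q)$. In (ii) the Griesmer length is $w+\lceil w/q\rceil+\lceil w/q^2\rceil=w+k$. A zero column, or two proportional columns, in a generator matrix would force $w+k\le(k-2)q+k$, by the count of Observation \ref{count}. So the columns would form a $(w+k,k)$-arc, contrary to Theorem \ref{main1}.
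\end{proof}

These results concern the size of $k$-DISes, and they leave the counting problems of \cite{nagy} untouched. Our method does not cover $k=3$, $k=4$, or the case $p\mid k$.

Section 2 recalls the earlier bounds and credits the ideas we build on. Section 3 constructs the curve used in both proofs. Theorem \ref{main2} is proved in Section 4 and Theorem \ref{main1} in Section 5. Section 6 discusses sharpness and lists open problems.

\section{Earlier results on the size of arcs}

The bound $m_k(2,q)\le(k-1)q+k$ is due to Barlotti \cite{barlotti}. The cases of equality are completely known.

\begin{theorem}[Denniston \cite{denniston}; Ball, Blokhuis, Mazzocca \cite{BBM}]
For $1<k<q$, the plane $\PG(2,q)$ contains a maximal arc of degree $k$ if and only if $q$ is even and $k\mid q$.
\end{theorem}

Lunelli and Sce \cite{LS} conjectured that $m_k(2,q)\le(k-1)q+1$ whenever $k\nmid q$. The following two theorems in this direction are the results closest to ours.

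\begin{theorem}[Blokhuis \cite{blokhuis}]
If $\gcd(k,q)=1$ and some line misses an $(n,k)$-arc of $\PG(2,q)$, then $n\le(k-1)q+1$.
\end{theorem}

\begin{theorem}[Ball \cite{ball}]\label{ballthm}
Let $p$ be a prime and $k<p$. Then $m_k(2,p)\le(k-1)p+1$ if $k\le(p+1)/2$, and $m_k(2,p)\le(k-1)p+k-(p+1)/2$ if $k\geq(p+3)/2$.
\end{theorem}

For fixed $k$ these bounds gain only a constant over Barlotti's. When $q$ is odd and $k$ is a power of $p$, Sz\H onyi \cite{szonyi} and Weiner \cite{weiner} gained terms of order up to $\sqrt q$. On the other side, Blokhuis, Seress and Wilbrink \cite{BSW} proved $s_2(2,q)\geq q+\frac14\sqrt{2q}+2$ for odd $q$. See \cite{BH} for a survey of the packing problem. We know of no earlier bound that gains a term linear in $q$ for a fixed $k\geq5$. Note that Theorem \ref{ballthm} covers the values $2p/3<k<p$ left out of Theorem \ref{main2}.

The idea of placing the irregular lines of a near-extremal set on an algebraic curve of the dual plane originates in Segre's work on arcs \cite{segre}. Voloch \cite{voloch} combined it with the St\"ohr--Voloch bound \cite{SV} to treat $k=2$ in planes of prime order, and Section 4 follows that plan. Proposition \ref{curve} is related to the stability theorem of Sz\H onyi and Weiner for $k$ mod $p$ multisets \cite{SW}, and Lemma \ref{roots} is a form of their resultant method. The interpolation in Lemma \ref{first} is modeled on Berlekamp--Welch decoding, as used in \cite{PS}.

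\section{A curve through the irregular lines}

Let $\K$ be the algebraic closure of $\F_q$. The points of $\F_q^2$, and the lines defined over $\F_q$, are called \textit{rational}. We identify a polynomial in $\K[x,y]$ with its curve. We write $\mu_P(H)$ for the multiplicity of $H$ at $P$, and $I_P(H,m)$ for its intersection multiplicity with a line $m$ at $P$. Throughout,
$$u:=x^q-x,\qquad v:=y^q-y.$$

\subsection{Polynomial tools}

Besides B\'ezout's theorem, we use the classical inequality $\sum_P\mu_P(H)(\mu_P(H)-1)\le d(d-1)$ for a squarefree $H$ of degree $d$, and the following two facts.

\begin{lemma}\label{tools}
Let $0\neq H\in\K[x,y]$.
\begin{itemize}
\item[(i)] {\rm(\cite{DKSS})} $\sum_{P\in\F_q^2}\mu_P(H)\le q\deg H$.
\item[(ii)] {\rm(\cite{BS})} If $\mu_P(H)\geq j$ for all $P\in\F_q^2$, then $H=\sum_{a=0}^jN_au^av^{j-a}$ for some polynomials $N_a$ of degree at most $\deg H-jq$.
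\end{itemize}
\end{lemma}

The next lemma says that an irreducible separable polynomial has few repeated roots on average when its parameters are specialized.

\begin{lemma}\label{roots}
Let $f\in\K[z,x,y]$ be irreducible, of degree $e\geq1$ in $z$ and of total degree at most $b$ in $x,y$. Suppose that $\partial f/\partial z\neq0$. For $P\in\F_q^2$ let $\rho(P)$ be the number of distinct roots of $f_P:=f(z,P)$, with $\rho(P)=0$ if $f_P=0$. Then
$$\sum_{P\in\F_q^2}\bigl(e-\rho(P)\bigr)\le(2e-1)bq.$$
\end{lemma}

\begin{proof}
Let $f'=\partial f/\partial z$. Consider the Sylvester matrix of the map $(\alpha,\beta)\mapsto\alpha f+\beta f'$, where $\deg_z\alpha\le e-2$ and $\deg_z\beta\le e-1$. It has order $2e-1$. Its determinant has degree at most $(2e-1)b$ in $x,y$, and it is nonzero because $f$ and $f'$ are coprime over $\K(x,y)$.

Suppose $f_P\neq0$. The image of the map at $P$ consists of multiples of $\gcd(f_P,f_P')$ of degree at most $e-2+\deg f_P$. This gcd has degree at least $\deg f_P-\rho(P)$, so the rank at $P$ is at most $e-1+\rho(P)$. The same holds trivially if $f_P=0$. Thus the determinant has multiplicity at least $e-\rho(P)$ at $P$, and Lemma \ref{tools}(i) applies.
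\end{proof}

\subsection{The dual arrangement}

Let $\cS$ be a set of $n$ points, $0<n<q^2+q+1$, and put $t=t_k(\cS)$. In the dual plane $\cS$ is a set of $n$ lines. Choose any other line as the line at infinity. Then $\cS$ is given by polynomials $\ell_1,\dots,\ell_n\in\F_q[x,y]$ of degree one.

Let $r(P)$ be the number of lines $\ell_i$ through $P$. With all sums running over $\F_q^2$, we have
\begin{equation}\label{basic}
\sum_Pr(P)=nq,\qquad\sum_{P\in\ell_i}|r(P)-k|\le t,\qquad\sum_Pr(P)\,|r(P)-k|\le nt.
\end{equation}
Put
$$\Sigma:=\{P\in\F_q^2:\ r(P)\not\equiv k\pmod p\}.$$

\begin{lemma}\label{first}
If $q\geq5000$ and $|\Sigma|\le 2q^2/9$, then $\Sigma$ lies on a curve of degree at most $2q/3$.
\end{lemma}

\begin{proof}
Counting points and pairs of points of $\Sigma$ on the rational affine lines $m$ gives
$$\sum_m\Bigl(|m\cap\Sigma|-\frac{|\Sigma|}q\Bigr)^2=q|\Sigma|-\frac{|\Sigma|^2}q.$$
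So some parallel class contributes at most $2q^2/9$ to this sum, and we may assume that it is the class of horizontal lines. Call a horizontal line \textit{heavy} if it has more than $s:=\lfloor q/4\rfloor$ points of $\Sigma$. A heavy line contributes more than $(q/36)^2$, so there are fewer than $288$ of them.

Write the non-horizontal lines $\ell_i$ as $x=a_iy+b_i$. For $0\le j\le q-2$ we have $\sum_{x\in\F_q}x^j=0$. Hence, for every $y\in\F_q$,
$$\sum_{x\in\F_q}\bigl(r(x,y)-k\bigr)x^j=S_j(y),\qquad\text{where }S_j(y):=\sum_i(a_iy+b_i)^j .$$
The polynomial $S_j$ has degree at most $j$.

Let $h=\lceil2.42s\rceil$, so that $h+s\le q-1$. We look for $X=\sum_{i+j\le h}\xi_{ij}x^iy^j$ such that
$$\sum_{i,j}\xi_{ij}\,y^jS_{i+a}(y)=0\quad\text{in }\K[y]\qquad(a=0,\dots,s-1).$$
These are at most $sh+s(s+1)/2$ linear conditions on $(h+1)(h+2)/2$ unknowns. Since $h>(1+\sqrt2)s$, a solution $X\neq0$ exists. It satisfies
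$$\sum_{x\in\F_q}\bigl(r(x,y)-k\bigr)X(x,y)\,x^a=0\qquad(y\in\F_q,\ 0\le a<s).$$
On a line that is not heavy, this is a Vandermonde system in at most $s$ unknowns. So $X$ vanishes at the points of $\Sigma$ on that line. Multiplying $X$ by the heavy lines, we obtain a curve through $\Sigma$ of degree at most $0.605q+289\le2q/3$.
\end{proof}

A curve of least degree through $\Sigma$ is much smaller than this, and each of its components has many points in $\Sigma$.

\begin{proposition}\label{curve}
Let $q\geq5000$ and $0<|\Sigma|\le2q^2/9$. Let $\Xi\in\K[x,y]$ be a nonzero polynomial of least degree $d$ vanishing on $\Sigma$. Then $\Xi$ is squarefree, and the following hold for each irreducible factor $C$ of $\Xi$.
\begin{itemize}
\item[(i)] $C$ contains at least $(q-d+1)\deg C$ points of $\Sigma$ that are nonsingular on $\Xi$.
\item[(ii)] If $C$ contains more than $d\deg C$ rational points with $r=0$, then $p\mid r(P)$ for every rational point $P$ of $C$ that is nonsingular on $\Xi$.
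\end{itemize}
Moreover, $d(q-d+1)\le|\Sigma|$ and $d<q/3$.
\end{proposition}

\begin{proof}
Minimality implies that $\Xi$ is squarefree. The polynomial $G=\sum_i(1-\ell_i^{q-1})-k$ has degree at most $q-1$, and it takes the value $r(P)-k$ at each rational point $P$. So $\Xi G$ vanishes on $\F_q^2$, and Lemma \ref{tools}(ii) gives
\begin{equation}\label{key}
\Xi G=A_1u+A_2v,\qquad\deg A_1,\deg A_2\le d-1.
\end{equation}
Differentiating at a rational point $P$ of $\Xi$, we get
\begin{equation}\label{grad}
\bigl(A_1(P),A_2(P)\bigr)=\bigl(k-r(P)\bigr)\,\nabla\Xi(P).
\end{equation}

(i) If $C$ divided both $A_1$ and $A_2$, then $\Xi/C$ would vanish on $\Sigma$ by \eqref{key}, contrary to minimality. So in the function field of $C$ we have $(A_1,A_2)=\lambda\,(v,-u)$ with $\lambda\neq0$. At each place of this field,
$$\ord\lambda=\min(\ord A_1,\ord A_2)-\min(\ord u,\ord v).$$

At a place at infinity put $\iota=-\min(\ord x,\ord y)$. These positive integers add up to $\deg C$. There $\min(\ord u,\ord v)=-q\iota$ and $\ord A_i\geq-(d-1)\iota$. Hence $\lambda$ has at least $(q-d+1)\deg C$ zeros, counted with multiplicity, and no pole at infinity.

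At a place over an affine point that is not rational, one of $u,v$ is a unit, so $\lambda$ has no pole. At a place over a rational point $P=(x_0,y_0)$ we have
$$\min(\ord u,\ord v)=\min\bigl(\ord(x-x_0),\ord(y-y_0)\bigr).$$
So there is no pole if $A_1(P)=A_2(P)=0$. Otherwise \eqref{grad} shows that $P$ lies in $\Sigma$ and is nonsingular on $\Xi$. Then there is only one place over $P$, and the pole is simple. Since $\lambda$ has as many poles as zeros, (i) follows.

(ii) By \eqref{grad}, the polynomials $A_1-k\Xi_x$ and $A_2-k\Xi_y$ vanish at the rational points of $C$ with $r=0$. By B\'ezout's theorem they vanish on all of $C$. Now \eqref{grad} gives $r(P)\nabla\Xi(P)=0$ at every rational point $P$ of $C$.

Finally, summing (i) over the components gives $d(q-d+1)\le|\Sigma|\le2q^2/9$. This excludes $q/3\le d\le2q/3$, so $d<q/3$ by Lemma \ref{first}.
\end{proof}

\section{Planes of prime order: proof of Theorem \ref{main2}}

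Let $q=p$, and let $\cS$ be an $(n,k)$-arc with $n=(k-1)q+k-t$. Suppose that $t\le(2/9-1/k)q$. Since $0\le r\le k<p$, the set $\Sigma$ consists of the points with $r<k$. By \eqref{basic},
\begin{equation}\label{mass}
\sum_{P\in\F_q^2}\bigl(k-r(P)\bigr)=q(q-k+t)>0,
\end{equation}
so $\Sigma$ is nonempty. For $0\le r<k$ we have $(k-r)(1+r)\geq k$. Together with \eqref{basic} and \eqref{mass}, this gives
$$k|\Sigma|\le q(q-k+t)+nt\le q^2+kqt.$$
Thus $|\Sigma|\le2q^2/9$. Let $\Xi$ be the curve of Proposition \ref{curve}, of degree $d<q/3$.

\begin{claim}
Every component of $\Xi$ is a rational line.
\end{claim}

\begin{proof}
This is the argument of St\"ohr and Voloch \cite{SV}. Let $C$ be a component of degree $e\geq2$, and put $J=uC_x+vC_y$. Take a nonsingular rational point $P$ of $C$ and translate it to the origin. Modulo terms of degree at least $q$ we then have $J\equiv-(xC_x+yC_y)$, and the right-hand side is invariant under linear changes of coordinates.

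Choose coordinates in which $C$ is parametrized near $P$ by $y=\phi(x)$, where $\phi$ has order $j\geq2$. Then $j\le e<p$. Along this branch $xC_x+yC_y=C_y\cdot(\phi-x\phi')$, which has order exactly $j$. So $C\nmid J$, and $C$ meets $J$ with multiplicity at least $2$ at $P$.

Proposition \ref{curve}(i) and B\'ezout's theorem now give $2(q-d+1)e\le e(q+e-1)$. This is impossible for $e\le d<q/3$. So each component is a line, and it is rational because it has more than one rational point.
\end{proof}

The sum of $k-r(P)$ over the rational points of a rational projective line is $t$ if the line is one of the $\ell_i$. For any other rational line it is $k(q+1)-n=q+t$. All terms are nonnegative, and the $d$ lines of $\Xi$ cover $\Sigma$. So \eqref{mass} yields
$$q(q-k+t)\le d(q+t)<\frac q3(q+t).$$
Hence $k>2q/3$, a contradiction. This proves Theorem \ref{main2}.\qed

\section{Planes of arbitrary order: proof of Theorem \ref{main1}}

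If $q$ is not a prime, then Proposition \ref{curve}(i) no longer forces lines, since a Hermitian curve also has very many rational points. Instead, we use $\Xi$ to construct a binary form of degree $k$ with polynomial coefficients. We show that this form is irreducible, and then derive two incompatible bounds on the degree of its coefficients.

Suppose that $t=t_k(\cS)<10^{-9}q/k^4$. If $t=0$, then $\cS$ is a maximal arc with $(k-1)q+k\le q^2$ points. The lines through a point outside $\cS$ then show that $k$ divides $|\cS|$, hence $k\mid q$, which is false. So $t\geq1$ and $q>10^9k^4$.

All error terms will be measured by $E:=k\sqrt{qt}$. It satisfies
\begin{equation}\label{small}
k\le kt\le E<4\cdot10^{-5}\,\frac qk<10^{-5}q.
\end{equation}

\subsection{The binary form}

By Observation \ref{count}, $|n-(k-1)q-k|\le t$, and in particular $n\le kq$. Put
$$Z=\{P\in\F_q^2:r(P)=0\},\qquad T=\{P\in\F_q^2:r(P)\notin\{0,k\}\}.$$
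On $T$ we have $r|r-k|\geq k-1$. Also $k|Z|=kq^2-nq-\sum_{P\in T}(k-r(P))$. Hence \eqref{basic} gives
\begin{equation}\label{sizes}
|T|\le2qt,\qquad\sum_{P\in T}|r(P)-k|\le kqt,\qquad\Bigl|\,|Z|-\frac{q^2}k\Bigr|\le3qt.
\end{equation}

Since $p\nmid k$, we have $Z\subseteq\Sigma\subseteq Z\cup T$. Thus $0<|\Sigma|\le q^2/k+5qt\le2q^2/9$, and Proposition \ref{curve} provides a curve $\Xi$ of degree $d<q/3$ with
$$d(q-d)\le q^2/k+5qt.$$
As $k\geq5$ and $0.277\cdot0.723>0.2002$, this gives $d\le0.277q$. Then $kd\le(q+5kt)/0.723$. On the other hand, $|Z|\le qd$ by Lemma \ref{tools}(i). Altogether,
\begin{equation}\label{dbound}
d\le0.277q,\qquad q-3kt\le kd\le1.384q.
\end{equation}
No line $\ell_i$ is a component of $\Xi$, because $\ell_i$ has at most $t$ points of $\Sigma$.

Write $\Xi=\Xi_0\Xi_1$. Here $\Xi_0$ is the product of those components $C$ that contain more than $(d+E)\deg C$ points of $Z$ nonsingular on $\Xi$. Let $d_0$ and $d_1$ be the degrees of $\Xi_0$ and $\Xi_1$. By Proposition \ref{curve}(i), each component $C$ of $\Xi_1$ contains at least $(q-2d-E)\deg C\geq\frac q3\deg C$ points of $T$ that lie on no other component. So
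\begin{equation}\label{d0}
d_1\le6t,\qquad kd_0\geq q-9kt.
\end{equation}

Next choose a nonzero polynomial $M$ of degree at most $E$ such that $\mu_P(M)\geq k-r(P)$ for all $P\in T$. This is possible, since by \eqref{sizes} the number of linear conditions is at most $\frac k2\cdot kqt=E^2/2$. Delete from $M$ all irreducible factors that divide $\Xi$. This does not change its multiplicities at points outside $\Xi$. Put
$$F=\prod_{i=1}^n\ell_i,\qquad L=\Xi_1^kM,\qquad H=F\,\Xi^kM=F\,\Xi_0^kL.$$
Then $L$ is coprime to $\Xi_0$, $\deg L\le7E$, and $\mu_P(H)\geq k$ at every rational point. By \eqref{small} and \eqref{dbound},
\begin{equation}\label{nu}
\nu:=\deg H-kq\le k+t+0.384q+E\le0.39q.
\end{equation}
By Lemma \ref{tools}(ii) we can write
$$H=\Pi(x,y;u,v),$$
where $\Pi(x,y;U,V)$ is homogeneous of degree $k$ in $U,V$ and has total degree $\nu$ in $x,y$.

Consider any factorization $\Pi=\Pi_1\Pi_2$ over $\K$. Each $\Pi_j$ is homogeneous in $U,V$, say of degree $k_j\geq0$. Let $\nu_j$ be its total degree in $x,y$, and put $H_j=\Pi_j(x,y;u,v)$. Then $k_1+k_2=k$ and $\nu_1+\nu_2=\n$ is the degree $\nu$. Clearly $\deg H_j\le k_jq+\nu_j$, and equality holds because $H=H_1H_2$. Moreover, $\mu_P(H_j)\geq k_j$ at every rational point.

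\begin{claim}\label{factor}
In any such factorization, $\Xi_0^{k_j}$ divides $H_j$. If some line $\ell_i$ does not divide $H_j$, then $\nu_j\geq0.4\,k_jq/k$.
\end{claim}

\begin{proof}
Let $C$ be a component of $\Xi_0$. Since $M$ meets $C$ in at most $E\deg C$ points, $C$ contains a point $P\in Z$ that is nonsingular on $\Xi$ and does not lie on $M$. Thus $H$ is $C^k$ times a polynomial that does not vanish at $P$. The multiplicity of $C$ as a factor of $H_j$ is therefore $\mu_P(H_j)\geq k_j$. This proves the first statement.

Now suppose $\ell_i\nmid H_j$, and let $\omega$ be the number of rational points of $\ell_i$ on $\Xi_0$. The polynomial $H_j/\Xi_0^{k_j}$ has degree $k_j(q-d_0)+\nu_j$. Its restriction to $\ell_i$ is nonzero, and it has a root of multiplicity at least $k_j$ at each of the other $q-\omega$ rational points. Hence
$$\nu_j\geq k_j(d_0-\omega).$$

Let $P$ be a rational point with $I_P(\Xi_0,\ell_i)=1$. Either $P$ lies on $\Xi_1$, or $P$ is nonsingular on $\Xi$. The first case occurs for at most $d_1\le6t$ points. In the second case $p\mid r(P)$ by Proposition \ref{curve}(ii), so $r(P)\neq k$, and this occurs for at most $t$ points of $\ell_i$. Therefore $2\omega\le d_0+7t$. By \eqref{d0} and \eqref{small},
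$$d_0-\omega\geq\frac{d_0-7t}2\geq\frac{q-16kt}{2k}\geq0.4\,\frac qk.\qedhere$$
\end{proof}

Let $\Pi^*$ be obtained from $\Pi$ by dividing out the greatest common divisor of its coefficients in $\K[x,y]$. Let $\nu^*\le\nu$ be its total degree in $x,y$, and put $H^*=\Pi^*(x,y;u,v)$.

\begin{claim}\label{irred}
We have $H^*=F\,\Xi_0^kL^*$ for some divisor $L^*$ of $L$, and $\Pi^*$ is irreducible.
\end{claim}

\begin{proof}
Since $\nu^*<0.4q$, Claim \ref{factor} shows that $\Xi_0^k$ and all the lines $\ell_i$ divide $H^*$. As $H^*$ divides $H$, the first statement follows.

If $\Pi^*$ is reducible, then $\Pi^*=\Pi_1\Pi_2$ with $k_1,k_2\geq1$. Both are factors of $\Pi$, so Claim \ref{factor} applies to them. Suppose that $F\mid H_2$. Then $H_1$ divides $\Xi_0^{k_1}L^*$, so $k_1q\le k_1d_0+7E$, which is false. Hence some $\ell_i$ does not divide $H_2$, and by symmetry some $\ell_i$ does not divide $H_1$. Claim \ref{factor} now gives $\nu^*=\nu_1+\nu_2\geq0.4q$, contrary to \eqref{nu}.
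\end{proof}

\subsection{Two bounds on the degree of the coefficients}

Put $f(x,y,z)=\Pi^*(x,y;1,z)$. By Claim \ref{irred}, $f$ is irreducible and has degree exactly $k$ in $z$. We apply Lemma \ref{roots} twice, first to the points and then to the lines of the plane.

\begin{claim}\label{lower}
$\nu^*\geq 2q/(9k)$.
\end{claim}

\begin{proof}
Let $P=(x_0,y_0)$ be a rational point of $\Xi_0$. The terms of degree $k$ in the Taylor expansion of $H^*$ at $P$ add up to $(-1)^k\Pi^*(P;x-x_0,y-y_0)$. Since $\Xi_0^k\mid H^*$, this form is zero or the $k$th power of a linear form. So $\rho(P)\le1$ in the notation of Lemma \ref{roots}.

There are at least $|Z|-qd_1\geq q^2/k-9qt\geq q^2/(2k)$ such points. As $p\nmid k$, we have $\partial f/\partial z\neq0$. Lemma \ref{roots} gives
$$(k-1)\frac{q^2}{2k}\le(2k-1)\nu^*q,$$
and $(k-1)/(2k-1)\geq4/9$.
\end{proof}

\begin{claim}\label{upper}
$\nu^*\le3301E$.
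\end{claim}

\begin{proof}
Put $N(x,a,z)=f(x,zx+a,z)$. This polynomial is irreducible, and its total degree in $a,z$ is at most $\nu^*+k$. Let $e$ be its degree in $x$.

\medskip
\noindent\textit{Step 1: $\nu^*\le e+k$.} Write the part of $f$ of degree $\nu^*$ in $x,y$ as $(y-zx)^jg(x,y,z)$, where $y-zx\nmid g$. Comparing degrees in $z$ gives $j\le k$. The coefficient of $x^{\nu^*-j}a^j$ in $N$ is $g(1,z,z)\neq0$. So $e\geq\nu^*-k$.

It remains to prove $e\le3300E$, and we may assume that $e\geq1$.

\medskip
\noindent\textit{Step 2: the roots of $N$ along a line.} Let $m$ be one of the $q^2$ rational lines $y=zx+a$, and put $N_m(x)=N(x,a,z)$. On $m$ we have $v=zu$, so $H^*|_m=u^kN_m$. Suppose that $N_m\neq0$. By Claim \ref{irred}, the multiplicity of a point $P\in m$ (over $\K$) as a root of $N_m$ is
\begin{equation}\label{order}
kI_P(\Xi_0,m)+I_P(L^*,m)+\begin{cases}r(P)-k&\text{if $P$ is rational,}\\0&\text{otherwise.}\end{cases}
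\end{equation}
Call a point of $\K^2$ \textit{exceptional} if it lies in $T$ or on $L^*$. At all other points \eqref{order} is divisible by $k$. Let $B(m)$ be the sum of the multiplicities of the exceptional roots of $N_m$, and put $B(m)=0$ if $N_m=0$.

Let $Q\geq1$ be the largest power of $p$ such that $N=\widetilde N(x^Q,a,z)$ for a polynomial $\widetilde N$. Then $\widetilde N$ is irreducible. In its first variable it has degree $e/Q$ and nonzero derivative. Each root of $N_m$ has multiplicity divisible by $Q$. Since $\gcd(k,Q)=1$, each non-exceptional root has multiplicity at least $kQ$. So the number $\rho(m)$ of distinct roots of $N_m$ satisfies
$$\rho(m)\le\frac{e}{kQ}+\frac{B(m)}Q.$$
The corresponding specialization of $\widetilde N$ has the same number of distinct roots. Hence Lemma \ref{roots} gives
$$\sum_m\Bigl(\frac eQ-\rho(m)\Bigr)\le\frac{2e}Q(\nu^*+k)q.$$
Combining the last two inequalities, we obtain
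$$e\Bigl(1-\frac1k-\frac{2(\nu^*+k)}q\Bigr)\le\frac1{q^2}\sum_mB(m).$$
By \eqref{small} and \eqref{nu}, the bracket is at least $1-0.2-0.78-2k/q\geq0.01$. So it suffices to show that $\sum_mB(m)\le33q^2E$.

\medskip
\noindent\textit{Step 3: the exceptional roots.} All sums over $m$ below run over the lines with $N_m\neq0$. We estimate the three terms of \eqref{order} separately. The second term contributes at most $q^2\deg L^*\le7q^2E$. By \eqref{sizes}, the third contributes at most $q\cdot kqt\le q^2E$.

For the first term write $\mu_P=\mu_P(\Xi_0)$. A rational point $P$ lies on at most $q$ of our lines. Each of them has $I_P(\Xi_0,m)=\mu_P$, apart from at most $\mu_P$ tangents, for which $I_P(\Xi_0,m)\le d_0$. A point that is not rational lies on at most one rational line. In both cases
$$\sum_{m\ni P}I_P(\Xi_0,m)\le2q\mu_P.$$
B\'ezout's theorem gives $\sum_{P\in L^*}\mu_P\le7Ed_0$. Since $\Xi_0$ is squarefree, $\sum_{P\in\Xi_0}(\mu_P-1)^2\le d_0^2$. So the Cauchy--Schwarz inequality gives $\sum_{P\in T}\mu_P\le|T|+d_0\sqrt{|T|}$. Using $kd_0\le1.4q$ and $|T|\le2qt$, we find that the first term contributes at most
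$$2kq\Bigl(7Ed_0+2qt+d_0\sqrt{2qt}\Bigr)\le(20+4+1)\,q^2E.$$
The three contributions add up to at most $33q^2E$, as required.
\end{proof}

Claims \ref{lower} and \ref{upper}, together with \eqref{small}, give
$$\frac29\cdot\frac qk\le\nu^*\le3301E<0.14\,\frac qk,$$
a contradiction. Hence $t_k(\cS)\geq10^{-9}q/k^4$. The bounds on $m_k(2,q)$ and $s_k(2,q)$ follow from Observation \ref{count}, and Theorem \ref{main1} is proved.\qed

\section{Concluding remarks and open problems}

We have not tried to optimize the constant $10^{-9}$. Known examples limit how far the theorems can be improved.

\begin{remark}
A gap linear in $q$ is the right order in general. Let $q$ be even, and take a Denniston arc of degree $2^j\le q$. For $k=2^j+1$ it gives $m_k(2,q)\geq(k-2)q+k-1$. For $k=2^j-1$ it gives $s_k(2,q)\le kq+k+1$.
\end{remark}

\begin{remark}
The coefficient of $q$ in Theorem \ref{main1} must tend to zero as $k$ grows. Indeed, if $q$ is a square and $k=\sqrt q+1$, then a unital has $t_k=\sqrt q$, which is about $q/k$. In Theorem \ref{main2}, no constant larger than $1/2$ can replace $2/9$ for all $k$. This is shown by the internal points of a conic, where $k=t_k=(p+1)/2$.
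\end{remark}

\begin{problem}
Can $k^4$ be replaced by $k$ in Theorem \ref{main1}?
\end{problem}

For a set with small $t_k$, about a $1/k$ fraction of all lines miss the set. Proposition \ref{curve} needs this fraction to be at most $2/9$, which is why we assume $k\geq5$. If $p\mid k$, then these lines do not belong to $\Sigma$ at all.

\begin{problem}
Does Theorem \ref{main1} extend to $k=3$ and $k=4$ for all $q$ coprime to $k$?
\end{problem}

\begin{problem}
Let $p$ be an odd prime and let $k$ be a fixed multiple of $p$. Is $t_k(\cS)=\Omega(q)$ for all nonempty point sets $\cS$ of $\PG(2,q)$, as $q$ runs through the powers of $p$? For $k$ a power of $p$, this would be a linear stability version of the Ball--Blokhuis--Mazzocca theorem.
\end{problem}

\end{document}
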